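\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Kum}{\mathrm{Kum}}

\begin{document}

\title[Rational points on twisted Kummer surfaces]{Mazur's conjecture and the Hilbert property for twisted Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted Kummer surface is the K3 surface attached to a $2$-covering of an abelian surface. Over a number field it usually has no genus one fibration, no smooth rational curve and only finitely many automorphisms, so the usual ways of producing rational points are not available. We show that, under a parity condition on a Pell equation, all sixteen exceptional curves can be replaced at once over the ground field, unless a genus one fibration appears. Assuming that the rational points are Zariski dense, we deduce the Hilbert property predicted by Corvaja and Zannier. We also deduce Mazur's conjecture on real density, up to finitely many points in one special case.
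\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian surface over a number field $K$. A class in $H^1(K,A[2])$ defines a torsor $Y$ under $A$, called a $2$-covering, with an involution $\iota$ that has $16$ fixed points. The minimal resolution $X=\Kum(Y)$ of $Y/\iota$ is a K3 surface, which we call a \emph{twisted Kummer surface}. The trivial class gives the usual Kummer surface of $A$. The exceptional divisor $\cC$ is a \emph{Nikulin configuration}: over $\bar K$ it is a union of $16$ disjoint smooth rational curves. The existence of rational points on these surfaces is studied in \cite{HS}. Here we study how the points are distributed.

In 1992, Mazur \cite{Ma} proposed the following conjecture:

\smallskip
\emph{If the rational points of a smooth variety $X$ over $\QQ$ are Zariski dense, then their closure in $X(\RR)$ is a union of connected components.}
\smallskip

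It is false for general varieties \cite{CSS} and open for K3 surfaces. Kuwata and Wang \cite{KW}, Gvirtz \cite{Gv} and Huang \cite{Hu} studied it for Kummer surfaces of products of genus one curves. Logan, McKinnon and van Luijk \cite{LMvL} obtained real density on certain diagonal quartics, and Swinnerton-Dyer \cite{SD} treated surfaces with two elliptic fibrations. All these surfaces have genus one fibrations over the ground field. For a simple abelian surface over $\QQ$, the transcendence results of Waldschmidt \cite{Wa} give density in the identity component when the rank is at least $3$.

A second question is due to Corvaja and Zannier \cite{CZ}. A variety $X$ has the \emph{Hilbert property} if $X(K)\setminus\bigcup f_i(V_i(K))$ is Zariski dense for every finite family of finite surjective morphisms $f_i:V_i\to X$ of degree at least $2$, with $V_i$ normal and geometrically integral. They ask whether this holds for every smooth projective simply connected variety with Zariski dense rational points, and they prove it for a diagonal quartic. Their argument was extended to other surfaces with several genus one fibrations in \cite{De,GM}. Gvirtz-Chen and Huang \cite{GH} proved the Hilbert property for the untwisted Kummer surface of a Jacobian, using rational curves.

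A twisted Kummer surface can have Picard number $2$ over $K$, no genus one fibration, no smooth rational curve and a finite automorphism group (see Section \ref{sec:ex}). The aim of this paper is to treat both questions for a class of surfaces which contains such examples. We assume one of the following conditions.
\begin{itemize}
\item[(J)] $A$ is geometrically simple and principally polarized.
\item[(P)] $\NS(A_{\bar K})$ is generated by a class of square $2t$, and the Pell equation $\alpha^2-2t\beta^2=1$ has no solution with $\beta$ odd.
\end{itemize}
The condition on the Pell equation holds whenever $4\nmid t$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $A$ satisfies {\rm(J)} or {\rm(P)}. Let $Y$ be any $2$-covering of $A$, let $X=\Kum(Y)$, and suppose that $X(K)$ is Zariski dense.
\begin{enumerate}
\item For every embedding $K\subset\RR$, the closure of $X(K)$ in $X(\RR)$ is the union of some connected components and of a finite set. This finite set is empty, except possibly when the following three conditions all hold: $A(K)[2]\neq0$, all points of $A[2]$ are real, and no curve of $\cC$ is real.
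\item If $K=\QQ$, then for every finite set $S$ of primes, $X(\QQ)$ is dense in a non-empty open subset of $X(\RR)\times\prod_{p\in S}X(\QQ_p)$.
\item $X$ has the Hilbert property over $K$.
\end{enumerate}
\end{thm}

In particular, Mazur's conjecture holds for all $2$-coverings of $A$ if $A$ has no rational point of order $2$. The set $X(K)$ is Zariski dense as soon as one quadratic twist of $Y$ has infinitely many rational points, so rank $1$ is enough. We have not been able to remove the finite set in the special case of (1).

Multiplication by odd integers on $Y$ gives rational self-maps of $X$. These are not enough: the closure of an orbit could be a real curve, and the maps cannot cross the real locus of $\cC$. We therefore construct, over $K$, a second Nikulin configuration with no curve in common with $\cC$, or else a genus one fibration (Theorem \ref{thm:second}).

Roulleau and Sarti \cite{RS} use the same Pell equation, with the same parity condition, to replace one curve of a Nikulin configuration over $\CC$. We use their way of producing $(-2)$-classes. Their configuration keeps $15$ curves of $\cC$, and it is Galois stable only if the replaced curve is. We need to replace all $16$ curves.

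Section \ref{sec:geo} contains this construction, and Section \ref{sec:maps} describes the self-maps. Parts (1) and (2) are proved in Section \ref{sec:real}, and part (3) in Section \ref{sec:HP}. The strategy of alternating two group laws is that of \cite{KW,SD,CZ,De} for two fibrations.

\section{Construction of a second Nikulin configuration}\label{sec:geo}

We suppose throughout that $X(K)\ne\emptyset$. A \emph{companion} of $\cC$ is one of the following:
\begin{itemize}
\item a Galois stable Nikulin configuration $\cC'$ with no curve in common with $\cC$;
\item a genus one fibration $\pi:X\to\PP^1$ over $K$ such that no curve of $\cC$ lies in a fiber.
\end{itemize}

\begin{thm}\label{thm:second}
If $A$ satisfies {\rm(J)} or {\rm(P)}, then $\cC$ has a companion.
\end{thm}

In case (J) this is classical. There are $16$ theta divisors on $Y_{\bar K}$ that are stable under $\iota$, and the Galois group permutes them. Their images in $X$, the tropes, are disjoint smooth rational curves. In the rest of this section we assume (P).

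\subsection{Preliminaries: the Pell equation}

If $2t$ is a square, the equation
\begin{equation}\label{eq:pell}
\alpha^2-2t\beta^2=1
\end{equation}
has only the solutions $(\pm1,0)$. A solution with $\beta$ odd gives $2t\equiv0\bmod 8$, so there is none if $4\nmid t$, as observed in \cite{RS}. If $2t$ is not a square, some power of the fundamental solution is congruent to $1$ in $\ZZ[\sqrt{2t}]/16$. Hence there is a solution with
\begin{equation}\label{eq:cong}
\alpha,\beta>0,\qquad \alpha\equiv1\bmod16,\qquad\beta\equiv0\bmod4.
\end{equation}

\subsection{Notations and known results on the N\'eron--Severi group}

We work over $\bar K$ and refer to \cite{Ni,Mo,GS} for the following facts. The group $H=A[2](\bar K)$ acts on $X$ by symplectic automorphisms. It permutes the curves of $\cC$ simply transitively, so we write $\cC=\sum_{i\in H}A_i$, with $\tau A_i=A_{i+\tau}$.

The class $\delta=\frac12\cC$ is integral, and $\delta^2=-8$. If $\frac12\sum_{i\in I}A_i$ is integral, then $|I|\in\{0,8,16\}$. The orthogonal complement of the $A_i$ is generated by a primitive class $L$ with $L^2=4t$, which is the pull-back of an ample class on $Y/\iota$. The classes $L$ and $\delta$ are fixed by $H$ and by the Galois group.

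Every class can be written as
\begin{equation}\label{eq:class}
C=aL-\tfrac12\sum_{i\in H}c_iA_i,\qquad c_i=C\cdot A_i\in\ZZ .
\end{equation}
Since $L$ is primitive, $2a\in\ZZ$. For the same reason the $H$-invariant classes form the lattice $\ZZ L\oplus\ZZ\delta$. Their squares are divisible by $4$.

\subsection{The second nef ray}

The class $L-s\delta$ has degree $s$ on every $A_i$, and it is ample for small $s>0$. Let $s_0$ be the largest real number such that
\[
h=L-s_0\delta
\]
is nef. Since $h^2=4t-8s_0^2$, we have $0<s_0\le\sqrt{t/2}$.

\begin{lem}\label{lem:big}
If $2t$ is not a square, then $h^2>0$.
\end{lem}

\begin{proof}
Take a solution of \eqref{eq:pell} satisfying \eqref{eq:cong}. Write $\alpha=16b+1$ and put
\[
C=\tfrac{\beta}{4}L-b\,\cC-A_0 .
\]
We have $16b^2+2b=(\alpha^2-1)/16=t\beta^2/8$, so that
\[
C^2=t\beta^2/4-2(16b^2+2b+1)=-2.
\]
As $C\cdot L>0$, the class $C$ is effective by Riemann--Roch. Thus $0\le C\cdot h=t\beta-s_0\alpha$. Since $\alpha>\beta\sqrt{2t}$, we get $s_0<\sqrt{t/2}$.
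\end{proof}

\begin{prop}\label{prop:sixteen}
Suppose that $h^2>0$. Then the $(-2)$-curves orthogonal to $h$ form a Nikulin configuration $\cC'$. Its class is $4\beta L-\alpha\,\cC$ for a solution $(\alpha,\beta)$ of \eqref{eq:pell} with $\beta$ even.
\end{prop}

\begin{proof}
Let $\cR$ be the set of these curves. It is not empty, because $h$ lies in the positive cone and is not ample \cite[Chapter 8]{Huy}. By the Hodge index theorem, their intersection matrix is negative definite. In particular their classes are linearly independent. The sum of an $H$-orbit in $\cR$ lies on the line orthogonal to $h$ in $\RR L\oplus\RR\delta$. So $\cR$ is a single orbit.

\emph{The curves are disjoint.} Suppose that $C$ and $\tau C\ne C$ meet. By negative definiteness they meet transversally at a single point, which is fixed by the involution $\tau$. Being symplectic, $\tau$ acts as $-1$ on the tangent plane there. It cannot exchange the two tangent lines, which is a contradiction.

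\emph{There are $4$ or $16$ curves.} Let $C\in\cR$ be written as in \eqref{eq:class}. Let $H_0$ be its stabilizer and let $n=[H:H_0]=|\cR|$. We have $n>1$, since $C^2$ is not divisible by $4$. The coefficients $c_i$ are constant on the cosets of $H_0$. For a character $\chi$ of $H/H_0$, put
\[
S_\chi=\sum_{\tau\in H/H_0}\chi(\tau)\,\tau C,\qquad c(\chi)=\sum_{\tau\in H/H_0}\chi(\tau)c_\tau\in\ZZ .
\]
The curves being disjoint, $S_\chi^2=-2n$. On the other hand,
\[
S_1=naL-c(1)\delta,\qquad S_\chi=-\tfrac12c(\chi)\sum_{i\in H}\chi(i)A_i\quad(\chi\ne1).
\]
For $\chi\ne1$ this gives $n=4c(\chi)^2$. Hence $n=4$ or $n=16$.

\emph{The case $n=4$ does not occur.} In this case $S_1^2=-8$ reads
\[
c(1)^2-2t(2a)^2=1 .
\]
By (P), the integer $2a$ is even. So $\frac12\sum c_iA_i$ is integral. But $c(1)$ is odd, so the number of odd $c_i$ is $4$ or $12$. This is impossible.

Therefore $n=16$. The integer $c(1)$ has the same parity as $c(\chi)=\pm2$. The equality $S_1^2=-32$ says that $(\alpha,\beta)=(c(1)/2,4a)$ solves \eqref{eq:pell}.
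\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
The class $h$ is Galois invariant and has positive degree on every $A_i$. If $h^2>0$, the configuration of Proposition \ref{prop:sixteen} is therefore a companion. If $h^2=0$, then $2t$ is a square by Lemma \ref{lem:big}, so $h$ is rational. The primitive nef class on its ray defines a genus one fibration. This fibration descends to $K$, and its base is $\PP^1$ because $X(K)\ne\emptyset$.
\end{proof}

\section{Two families of self-maps}\label{sec:maps}

From now on we use only that $A$ is geometrically simple and that $\cC$ has a companion.

\subsection{The maps attached to a Nikulin configuration}\label{sub:nik}

The following applies to any Galois stable Nikulin configuration on $X$. We state it for $\cC$ and use primes for $\cC'$.

Let $F\supset K$ be a field and let $x\in(X\setminus\cC)(F)$. The class $\frac12\cC$ is Galois invariant and $X$ has a rational point, so there is a double cover over $F$ branched along $\cC$. After a quadratic twist, $x$ lifts to an $F$-point $y$. By \cite{Ni}, contracting the $16$ curves above $\cC$ gives a torsor under an abelian surface. We call it the \emph{twist through $x$}. We again write $Y$, $A$ and $\iota$ for this torsor, the abelian surface and the covering involution.

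The abelian surface is geometrically simple, whichever configuration is used. Indeed its transcendental lattice, with the form multiplied by $2$, is that of $X$. By Witt's theorem this determines the quadratic space $\NS\otimes\QQ$ of the abelian surface, and simplicity means that this space is anisotropic.

Define $\nu:Y\to A$ by $\nu(z)=z-\iota(z)$, so that $\nu(z+a)=\nu(z)+2a$. For $k\in\ZZ$, the map
\[
z\longmapsto z+k\nu(z)
\]
is multiplication by $2k+1$ when the origin is a fixed point of $\iota$. It induces a rational self-map $\varphi_k$ of $X$, defined over $K$ and independent of the twist. This map is regular at $x$ if $(2k+1)\nu(y)\ne0$.

We say that $x$ is \emph{free} if $\nu(y)$ has infinite order. Then $\nu(y)$ generates a Zariski dense subgroup of $A$. Only finitely many points of $(X\setminus\cC)(K)$ are not free. Indeed, on a fixed twist they give torsion points of degree at most $2$ over $K$, and Northcott's theorem applies.

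\subsection{The maps attached to a fibration}

Suppose that the companion is a fibration $\pi$. Let $e>0$ be the degree of $\cC$ on the fibers. For a point $z$ of a smooth fiber $E$, put
\[
\nu'(z)=ez-\cC|_E\in\Pic^0(E),\qquad\varphi'_k(z)=z+k\nu'(z).
\]
We say that $z$ is \emph{free for the companion} if $\nu'(z)$ has infinite order. The other points lie on countably many curves. By Merel's bound on torsion \cite{Me}, those in $X(K)$ lie on finitely many curves.

In both cases we have maps $\varphi_k$ and $\varphi'_k$ over $K$. Let $D'$ be the curve $\cC'$ in the first case, and the union of the singular fibers in the second. Put
\[
X^\circ=X\setminus(\cC\cup D').
\]
The set $\cC\cap D'$ is finite.

\subsection{Straight arcs}

Let $F\supset K$ be $\RR$ or $\QQ_p$. A \emph{straight arc} is an arc in $X^\circ(F)$ that lifts to an arc $s\mapsto y+\exp(sv)$ on a twist $Y$. Here $v\ne0$, and $s$ lies in a small interval or disc. Since $A$ is geometrically simple, every subarc of a straight arc is Zariski dense.

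\begin{lem}\label{lem:arc}
Suppose that the companion is a Nikulin configuration. If a straight arc is lifted to a twist $Y'$, then no non-zero invariant $1$-form on $Y'$ restricts to zero on it.
\end{lem}

\begin{proof}
Suppose that $\omega'$ is such a form. There is also a non-zero invariant form $\omega$ on $Y$ that restricts to zero on the arc. Let $W$ be the fiber product of $Y$ and $Y'$ over $X^\circ$. It is geometrically irreducible, since the two double covers have different branch curves. The arc lifts to a Zariski dense arc $\gamma$ in $W$.

The form $\omega\wedge\omega'$ vanishes at the points of $\gamma$, hence everywhere. So $\omega'=f\omega$ for a regular function $f$ on $W$. Both forms are closed, so $df\wedge\omega=0$. Thus $f$ is locally constant on $\gamma$, and therefore constant on $W$. But the involution $(\iota,\mathrm{id})$ of $W$ fixes $\omega'$ and changes the sign of $\omega$. This is a contradiction.
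\end{proof}

\section{Real and $p$-adic density}\label{sec:real}

We fix an embedding $K\subset\RR$.

\subsection{Closed invariant sets}

Let $N>0$ be an even integer. We call a subset $Z\subset X(\RR)$ \emph{$N$-stable} if, for all $k\in N\ZZ$ and $z\in Z$, it contains $\varphi_k(z)$ and $\varphi'_k(z)$ whenever these maps are regular at $z$. The closure of $X(K)$ is $N$-stable.

\begin{prop}\label{prop:closed}
Let $Z\subset X(\RR)$ be closed and $N$-stable. If $Z$ contains a free point $x$, then it contains the connected component of $x$ in $X(\RR)$.
\end{prop}

\begin{proof}
Let $O$ be the interior of $Z$ and let $X_0$ be the component of $x$. We show that $O$ meets $X_0$ and that the boundary $\partial O$ is finite. This is enough, since a finite set does not disconnect a surface. Recall that the group of components of a real abelian variety is killed by $2$.

\emph{The set $Z$ contains a straight arc in $X_0$.} Lift $x$ to $y$ on the twist through $x$. The closure of $\ZZ N\nu(y)$ is an infinite closed subgroup of the torus $A(\RR)^0$. It therefore contains a one-parameter subgroup $\exp(\RR v)$ with $v\neq0$. For small $s$, the image of $y+\exp(sv)$ lies in $Z\cap X_0$. This arc is Zariski dense, so it has a subarc $\gamma$ in $X^\circ$.

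\emph{We have $\partial O\subset\cC$.} Call the components of $X(\RR)\setminus\cC$ \emph{cells}. A cell is the image of a component $T$ of $Y(\RR)$, for one of the two real twists, with the fixed points of $\iota$ removed. For $k\in N\ZZ$, the map $z\mapsto z+k\nu(z)$ is an affine self-map of the torus $T$ with linear part $2k+1$. For large $k$ it sends any given non-empty open subset onto $T$. So a cell that meets $O$ is contained in $O$, which proves the claim.

\emph{Case of a Nikulin configuration.} The same argument gives $\partial O\subset\cC'$. Thus $\partial O$ is finite. Lift $\gamma$ to a real twist $Y'$ and consider the analytic arc
\[
s\longmapsto N\nu'(\gamma(s))\in A'(\RR)^0\simeq\RR^2/\ZZ^2 .
\]
Suppose that none of its points generates a dense subgroup. Then each point is killed by a non-trivial character. Some character kills uncountably many of them, hence the whole arc. Its differential is an invariant $1$-form that contradicts Lemma \ref{lem:arc}. So for some $s$, the points $\varphi'_k(\gamma(s))$ with $k\in N\ZZ$ are dense in the component of $\gamma(s)$ in $X(\RR)\setminus\cC'$. Thus $O$ meets $X_0$.

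\emph{Case of a fibration.} Locally over the base, $X(\RR)\setminus D'$ is the product of an interval and of finitely many circles. If a point of $Z$ is free for the companion, then $Z$ contains the circle through it. Such points are dense in $\gamma$, since every subarc is Zariski dense. They are also dense in $O$. As $Z$ is closed, it contains all circles that meet $\gamma$ or $O$.

The map $\pi$ is not constant on $\gamma$, so $O$ meets $X_0$. Moreover $O\setminus D'$ is a union of circles, hence so is $\partial O\setminus D'$. But $\partial O\subset\cC$, and $\cC$ meets each fiber in a finite set. So $\partial O\subset\cC\cap D'$.
\end{proof}

\subsection{The real locus}

\begin{lem}\label{lem:top}
The surface $X(\RR)$ is connected, unless all points of $A[2]$ are real and no curve of $\cC$ is real.
\end{lem}

\begin{proof}
Take a fixed point of $\iota$ as the origin of $Y(\CC)$. Complex conjugation acts as $\sigma(z)=c(z)+b$, with $c$ linear and $2b=0$. On the other real twist it acts as $-\sigma$. The period lattice is the direct sum of $a$ trivial modules, $a$ sign modules and $2-a$ free modules over $\ZZ[c]$, where $0\le a\le2$.

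By changing the origin among the fixed points of $\iota$, we can suppose that $b$ vanishes on the free factors. On each of these factors, the fixed loci of $c$ and of $-c$ are circles through $0$. On the remaining factor $(\RR/\ZZ)^a\times(\RR/\ZZ)^a$ we have
\[
\sigma(u,w)=(u+b_+,\,-w+b_-),\qquad -\sigma(u,w)=(-u+b_+,\,w+b_-).
\]

Suppose that $b=0$. Then every component of $\mathrm{Fix}(\sigma)$ meets every component of $\mathrm{Fix}(-\sigma)$ at a fixed point of $\iota$. The real locus of the corresponding exceptional curve lies in the closure of both cells. So $X(\RR)$ is connected.

Suppose that $b\ne0$. Then no fixed point of $\iota$ is real. As $X(\RR)\ne\emptyset$, exactly one of $b_+,b_-$ vanishes, say $b_+$. Then $\mathrm{Fix}(-\sigma)$ is empty. The components of $\mathrm{Fix}(\sigma)$ correspond to the $2^a$ solutions of $2w=b_-$, and $\iota$ permutes them freely. So $X(\RR)$ has $2^{a-1}$ components. It is disconnected only if $a=2$, and then all points of $A[2]$ are real.
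\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Since $X(K)$ is Zariski dense, it contains a free point. If $X(\RR)$ is connected, Proposition \ref{prop:closed} shows that $X(K)$ is dense in it.

Otherwise the two conditions of Lemma \ref{lem:top} hold. Then $\cC$ has no real point, so all but finitely many points of $X(K)$ are free. By Proposition \ref{prop:closed}, the closure of $X(K)$ contains the component of each free point.

It remains to see that all rational points are free if $A(K)[2]=0$. This condition is invariant under quadratic twists. If $x\in X(K)$ is not free, then $\nu(y)$ has odd order $2k+1$. The point $y+k\nu(y)$ is then a $K$-rational fixed point of $\iota$. This is impossible, since no curve of $\cC$ is real.
\end{proof}

\subsection{Adding finitely many primes}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
We can suppose that $S\ne\emptyset$. The group of $\QQ_p$-points of an abelian variety is profinite. Hence, on a compact open subset of $X^\circ(\QQ_p)$, the maps $\varphi_k$ and $\varphi'_k$ are uniformly close to the identity for $k\in N\ZZ$, when $N$ is sufficiently divisible. They then preserve this subset. They extend analytically to $k\in N\ZZ_p$, by the formula $z\mapsto z+\exp(k\log\nu(z))$ and its analogue for $\nu'$.

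Take a free point $x\in X^\circ(\QQ)$ and a sufficiently divisible even integer $N$. For $p\in S$, consider the analytic map
\[
\Phi_p:(N\ZZ_p)^2\to X^\circ(\QQ_p),\qquad\Phi_p(k,l)=\varphi'_l(\varphi_k(x)).
\]
The arc $\gamma(k)=\Phi_p(k,0)$ is straight. The derivative of $\Phi_p$ with respect to $l$ at $(k,0)$ is the invariant vector $w(k)=\log\nu'(\gamma(k))$. We claim that $w(k)$ and $\dot\gamma(k)$ are independent for some $k$.

For a fibration, $w(k)$ is vertical and not identically zero, and $\gamma$ does not lie in a fiber. The claim follows. For a Nikulin configuration, we have $\dot w=2\dot\gamma$ in the Lie algebra of $A'$. If $w\wedge\dot w$ vanished identically, then $w$ would stay in a fixed line on some subdisc. So would $\dot\gamma$, contrary to Lemma \ref{lem:arc}.

Thus each $\Phi_p$ is a local isomorphism at some point. Since $(N\ZZ)^2$ is dense in $\prod_{p\in S}(N\ZZ_p)^2$, the rational points $\varphi'_l(\varphi_k(x))$ are dense in a non-empty open set $\mathcal W\subset\prod_{p\in S}X^\circ(\QQ_p)$. All but finitely many of them are free. As $N$ is even, they all lie in the real component $X_0$ of $x$.

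Let $\cU\subset\mathcal W$ be non-empty, compact and open. The closure of $X(\QQ)\cap\cU$ in $X(\RR)$ is $N'$-stable for some $N'$, and it contains a free point of $X_0$. By Proposition \ref{prop:closed} it contains $X_0$. So $X(\QQ)$ is dense in $X_0\times\mathcal W$.
\end{proof}

\section{The Hilbert property}\label{sec:HP}

\subsection{Known results on covers of abelian varieties}

By a \emph{cover} we mean a finite surjective morphism from a normal integral variety. We use the following theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite[Theorems 1.3 and 1.4]{CDJLZ}.

\begin{thm}\label{thm:CDJLZ}
Let $B$ be an abelian variety over $K$, and let $\Omega\subset B(K)$ be a Zariski dense subgroup.
\begin{enumerate}
\item Given finitely many ramified covers of $B$, there is a coset of a finite index subgroup of $\Omega$ over which their fibers have no $K$-point.
\item Given a ramified cover of $B$ with no non-trivial \'etale subcover, there is such a coset over which its fibers are integral.
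\end{enumerate}
\end{thm}

Part (2) extends to finitely many covers: apply it repeatedly, each time moving the origin into the coset just obtained.

\subsection{Covers that are \'etale outside $\cC$}

These covers can become \'etale on $Y$, so we treat them with the companion. Let $B$ be a twist $Y'$ if the companion is a Nikulin configuration. If it is a fibration, let $B$ be a fiber over a Zariski open set of $\PP^1$ on which $\pi$ is smooth and $\pi|_{\cC}$ is \'etale. Let $B^\circ$ be the part of $B$ above $X^\circ$.

\begin{lem}\label{lem:mono}
Let $V\to X$ be a geometrically integral cover that is \'etale over $X\setminus\cC$. Its pull-back to $B^\circ$ extends to a geometrically integral cover of $B$ with no non-trivial \'etale subcover.
\end{lem}

\begin{proof}
We work over $\CC$. It is enough to show that the kernel of $\pi_1(B^\circ)\to\pi_1(B)$ surjects onto $\pi_1(X\setminus\cC)$, since it then acts transitively on a fiber of $V$. As $X$ is simply connected, $\pi_1(X\setminus\cC)$ is normally generated by the meridians of the $16$ curves.

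In the first case, consider the normal subgroup of $\pi_1(X^\circ)$ generated by these meridians. The double cover branched along $\cC'$ is \'etale at the generic points of $\cC$. So this subgroup lies in $\pi_1(B^\circ)$ and maps trivially to $\pi_1(B)$. It surjects onto $\pi_1(X\setminus\cC)$.

In the second case, $B^\circ$ is a fiber of a topological fiber bundle whose total space $X_1$ is Zariski open in $X\setminus\cC$. The kernel is normally generated by the loops around the punctures, which the monodromy permutes up to conjugacy. So its image is normal in $\pi_1(X_1)$, and hence in the quotient $\pi_1(X\setminus\cC)$. This image contains a meridian of every curve of $\cC$, since all of them meet $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
Let $f_i:V_i\to X$ be finitely many geometrically integral covers of degree at least $2$. Let $J$ be the set of indices for which $f_i$ is \'etale over $X\setminus\cC$.

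\emph{The covers with $i\in J$.} Since $X(K)$ is Zariski dense, we can choose $B$ as above over $K$, with a point $b\in B^\circ(K)$ such that $\nu'(b)$ has infinite order. Take $b$ as origin and apply Lemma \ref{lem:mono} and Theorem \ref{thm:CDJLZ}\,(2) to $\ZZ\nu'(b)$. We obtain infinitely many points of $X^\circ(K)$ over which the fibers of all $f_i$, $i\in J$, are integral. Let $x$ be a free one.

By Chebotarev's theorem, for each $i\in J$ there is a finite place $v_i$ such that $f_i^{-1}(x)$ has no $K_{v_i}$-point. The set $f_i(V_i(K_{v_i}))$ is compact, so it misses a neighborhood of $x$. Lift $x$ to $y$ on the twist $Y$ through $x$. For sufficiently divisible $N$, all points of $y+\ZZ N\nu(y)$ are $v_i$-adically close to $y$, for every $i\in J$. Their images in $X$ lie in none of the sets $f_i(V_i(K))$ with $i\in J$.

\emph{The covers with $i\notin J$.} Over $X\setminus\cC$, the map $Y\to X$ is an \'etale double cover. So each component of the pull-back of $V_i$ surjects onto $f_i^{-1}(X\setminus\cC)$, and is therefore ramified over $Y$. Extend these components to covers of $Y$. Take $y$ as origin and apply Theorem \ref{thm:CDJLZ}\,(1) to $\Omega=\ZZ N\nu(y)$. The resulting coset has Zariski dense image in $X(K)$, and this image avoids every $f_i(V_i(K))$.
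\end{proof}

\section{Further examples}\label{sec:ex}

\subsection{A surface of Picard number two over $\QQ$}

Let $A$ be the Jacobian of $y^2=x^5-x+1$, and let $P=[(0,1)-\infty]$. The quintic has Galois group $S_5$, so $A$ has geometric endomorphism ring $\ZZ$ by \cite{Za}. Moreover $A(\QQ)[2]=0$.

Let $\theta$ be a root of the quintic. The $2$-descent map sends $P$ to $-\theta$, which is a root of $x^5-x-1$. Modulo $29$ this polynomial has the simple root $2$, which is not a square. Hence $P\notin2A(\QQ)$, and so $P$ has infinite order.

Take $Y=A$ with $\iota(z)=P-z$. Then $X(\QQ)$ is Zariski dense. The $S_5$-module $A[2]$ is irreducible and $H^1(S_5,A[2])=0$ (see \cite{HS}). So the Galois group permutes the $16$ halves of $P$ transitively, and $\Pic(X)=\ZZ L\oplus\ZZ\delta$, with intersection form $4a^2-8b^2$.

This form is anisotropic and does not represent $-2$. Thus $X$ has no genus one fibration and no smooth rational curve over $\QQ$. Both rays of its nef cone are rational, so its automorphism group over $\QQ$ is finite. The quintic has only one real root, so $X(\RR)$ is connected by Lemma \ref{lem:top}. By Theorem \ref{thm:main}, the set $X(\QQ)$ is dense in $X(\RR)$, and $X$ has the Hilbert property.

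\subsection{An example where $\beta$ is odd}

Let $t=4$. The first solutions of \eqref{eq:pell} are $(3,1)$ and $(17,6)$. By \cite{GS}, there is a set $I$ of $12$ indices such that $C=\frac12(L-\sum_{i\in I}A_i)$ is integral. This is an effective $(-2)$-class, and $C\cdot(L-s\delta)=8-6s$. So $s_0\le4/3$.

If the curves orthogonal to $h$ formed a Nikulin configuration, the computation in Proposition \ref{prop:sixteen} would give $s_0=t\beta/\alpha$ with $\beta$ even. Then $s_0\ge24/17$, which is impossible. So there are exactly four such curves, and our construction does need the parity condition. We do not know whether Theorem \ref{thm:main} holds for all $2$-coverings in this case.

\begin{thebibliography}{CDJLZ}

\bibitem[CSS]{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, P. Swinnerton-Dyer, \emph{Double fibres and double covers: paucity of rational points}, Acta Arith. 79 (1997).

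\bibitem[CDJLZ]{CDJLZ} P. Corvaja, J. L. Demeio, A. Javanpeykar, D. Lombardo, U. Zannier, \emph{On the distribution of rational points on ramified covers of abelian varieties}, Compos. Math. 158 (2022).

\bibitem[CZ]{CZ} P. Corvaja, U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).

\bibitem[De]{De} J. L. Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. (2021).

\bibitem[GS]{GS} A. Garbagnati, A. Sarti, \emph{Kummer surfaces and K3 surfaces with $(\ZZ/2\ZZ)^4$ symplectic action}, Rocky Mountain J. Math. 46 (2016).

\bibitem[Gv]{Gv} D. Gvirtz, \emph{Mazur's conjecture and an unexpected rational curve on Kummer surfaces and their superelliptic generalisations}, Acta Arith. 187 (2019).

\bibitem[GH]{GH} D. Gvirtz-Chen, Z. Huang, \emph{Rational curves and the Hilbert property on Jacobian Kummer varieties}, arXiv preprint (2022).

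\bibitem[GM]{GM} D. Gvirtz-Chen, G. Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[HS]{HS} Y. Harpaz, A. N. Skorobogatov, \emph{Hasse principle for Kummer varieties}, Algebra Number Theory 10 (2016).

\bibitem[Hu]{Hu} Z. Huang, \emph{Rational points on elliptic K3 surfaces of quadratic twist type}, Q. J. Math. 72 (2021).

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KW]{KW} M. Kuwata, L. Wang, \emph{Topology of rational points on isotrivial elliptic surfaces}, Int. Math. Res. Not. (1993).

\bibitem[LMvL]{LMvL} A. Logan, D. McKinnon, R. van Luijk, \emph{Density of rational points on diagonal quartic surfaces}, Algebra Number Theory 4 (2010).

\bibitem[Ma]{Ma} B. Mazur, \emph{The topology of rational points}, Experiment. Math. 1 (1992).

\bibitem[Me]{Me} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

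\bibitem[Mo]{Mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem[Ni]{Ni} V. V. Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).

\bibitem[RS]{RS} X. Roulleau, A. Sarti, \emph{Explicit Nikulin configurations on Kummer surfaces}, arXiv preprint (2019).

\bibitem[SD]{SD} P. Swinnerton-Dyer, \emph{Density of rational points on certain surfaces}, Algebra Number Theory 7 (2013).

\bibitem[Wa]{Wa} M. Waldschmidt, \emph{Densit\'e des points rationnels sur un groupe alg\'ebrique}, Experiment. Math. 3 (1994).

\bibitem[Za]{Za} Yu. G. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. 7 (2000).

\end{thebibliography}

\end{document}
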